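\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\bar{\mathcal{E}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{\normalsize\bf Internal symmetries of arbitrary order}
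\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invertible transformations of partial differential equations that are defined only on solutions and may involve derivatives of any order. If the linearization of an analytic system is microlocally irreducible, we prove that all such symmetries preserve one filtration of the contact forms. In the absence of Cauchy characteristics they become, at generic points, the point symmetries of a single equivalent system. The key is a fixed point theorem for groups acting on lattices in a simple microdifferential module. For these systems the internal symmetries of every order are thus brought within reach of moving frames.

For determined systems with irreducible symbol no change of variables is needed: every invertible transformation to another determined system is a point or contact transformation. In three or more independent variables, every B\"acklund transformation of finite rank between them is generically a family of such transformations. For scalar equations the condition on the symbol is sharp.
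\end{abstract}

\section{Introduction}

A differential equation can be written in many sets of variables, and the new variables may depend on high derivatives of the old ones. In 1874 Lie, \cite{Lie}, asked two questions about this possibility (see \cite{AI} for the history). Are there transformations that preserve higher order contact without being contact transformations? And can a partial differential equation of higher order admit transformations that are not contact transformations? B\"acklund's theorem, \cite{Bac}, answers the first question in the negative. The second leads to the classification proposed by Hilbert, \cite{Hil}, which Cartan, \cite{Car}, called \emph{absolute equivalence}. In present-day terms, an absolute equivalence between systems $\E$ and $\Eb$ is an isomorphism between open subsets of their infinite prolongations $\E^\infty$ and $\Eb^\infty$ that preserves the Cartan distribution. It is a substitution
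\begin{equation}\label{subst}
\bar x=X(x,u,\ldots,u_J,\ldots),\qquad \bar u=U(x,u,\ldots,u_J,\ldots)
\end{equation}
that takes solutions to solutions and has, on solutions, an inverse of the same kind. When $\Eb=\E$ we speak of an \emph{absolute symmetry}.

Cartan solved the problem for underdetermined ordinary differential equations with one arbitrary function. For partial differential equations the known extensions of B\"acklund's theorem concern \emph{internal} symmetries of a fixed finite prolongation, and say when these are \emph{external}, that is, point or contact transformations. Such results are due to Krasil'shchik, Lychagin and Vinogradov (\cite{KLV}), Anderson, Kamran and Olver (\cite{AKO}), Gardner and Kamran (\cite{GK}) and Kruglikov (\cite{Kru}). But a substitution (\ref{subst}) need not preserve any finite prolongation. Chrastinov\'a and Tryhuk, \cite{CT}, distinguish symmetries that preserve the given filtration by order, those that preserve some unknown filtration, and those that preserve none, and they point out that the usual equivalence methods fail for the last kind. The equivariant moving frame, \cite{OP}, starts from a pseudo-group of external transformations. Arnaldsson, \cite{Arn}, who combined it with Cartan's method, left open whether it can be made to compute internal symmetries at all.

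We shall show that symmetries of unbounded order have only one source, the one familiar from Laplace's cascade method: the linearized system is reducible. The precise notion is Definition \ref{irred}. For a scalar equation, \emph{irreducible linearization} means that the symbol is, up to a factor, a power of an absolutely irreducible polynomial $p$, and that the linearized operator is not a product of two formal pseudo-differential operators with symbols divisible by $p$, even after extension of the coefficient field. Our main result places no restriction on the number of equations, on their order, or on the multiplicity of the characteristics (see Theorems \ref{main} and \ref{model}).

\begin{theorem*}
Let $\E$ be a formally integrable analytic system with irreducible linearization. Then one good filtration of the contact forms is preserved by all absolute symmetries of $\E$. If $\E$ has no Cauchy characteristics, then near each point of a dense open subset of $\E^\infty$ there is an absolute equivalence with a system $\widehat\E$ under which all absolute symmetries become point symmetries of $\widehat\E$.
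\end{theorem*}

When the characteristics are simple, the model $\widehat\E$ is canonical and is found by a finite procedure. Absolute equivalence of two systems is then point equivalence of their models, which carries Cartan's reduction over to partial differential equations.

For the equations met most often, the given variables already serve as the model. Call a system of $m$ equations of order $k$ for $m$ functions of $n\geq2$ variables \emph{determined} if its symbol matrix $\sigma(\xi)$ satisfies $\det\sigma\not\equiv0$ at every point. We say that it has \emph{irreducible symbol} if, at a dense set of points, $\det\sigma$ is irreducible in $\R[\xi]$ and, in case $k=1$, is neither linear nor a quadric of rank two. The following is contained in Theorems \ref{det} and \ref{back}.

\begin{theorem*}
Let $\E$ and $\Eb$ be determined analytic systems, and let $\E$ have irreducible symbol. Every absolute equivalence between them is locally a prolonged point transformation if $m\geq2$, and a prolonged contact transformation if $m=1$. If $n\geq3$, every B\"acklund transformation of finite rank between them is, on a dense open set, foliated by graphs of such transformations.
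\end{theorem*}

For invertible transformations, Lie's second question thus has a negative answer for every second order scalar equation whose symbol is elliptic or has rank at least three. Conversely, every reducible scalar symbol $p(x,\xi)q(x,\xi)$ belongs to an equation for which the answer is positive. For square-free symbols we show that the failure is measured by finitely many integers (Theorem \ref{index}).

Why should the order be controlled by the linearization? The contact forms on $\E^\infty$ make up a module over the total differential operators. An absolute equivalence preserves this module but may change its filtration, a point of view developed by Chrastina, \cite{Chr, CT}. After microlocalization at the generic characteristic covector, a filtration becomes a lattice. For simple characteristics there is only one lattice up to shift, a fact familiar from linear microlocal analysis, \cite{SKK}. For multiple characteristics there can be many, and the main step is to find one that is fixed by the whole group (Theorem \ref{fixed}). That theorem is similar in spirit to fixed point results for CAT(0) spaces, \cite{CL}, and its proof borrows the use of gaps between growth exponents from Raghunathan's proof of the multiplicative ergodic theorem, \cite{Rag}. We also use the existence of pure filtrations, \cite{Bjo}, and the absence of nontrivial coverings in more than two variables, which goes back to Marvan, \cite{Mar}. Proofs of both are included in the form we need.

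Section \ref{scalar} treats scalar equations by hand, in the smooth category, and displays the mechanism. Section \ref{modules} collects the algebra. The main theorems are proved in Section \ref{core}, and Section \ref{examples} applies the method to equations with multiple characteristics, including harmonic maps.

\section{Scalar equations}\label{scalar}

Consider a smooth equation $\Delta(x,u^{(k)})=0$ for one function of $n\geq2$ variables, with nowhere vanishing symbol $\sigma=\sum_{|J|=k}(\partial\Delta/\partial u_J)\xi^J$. After a linear change of $x$ we can solve it locally for $\partial_n^ku$. The $x^i$ and the $u_J$ with $J_n<k$ are then coordinates on $\E^\infty$. The total derivatives $D_i$ act by Lie derivative on the contact forms
\[
\theta_J=du_J-u_{J,i}\,dx^i=D^J\theta,
\]
and $\Lambda\theta=0$, where $\Lambda=\sum(\partial\Delta/\partial u_J)D^J$ is the linearized operator. Let $F_j$ be the bundle spanned by the $\theta_J$ with $|J|\leq j$. At each point,
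\begin{equation}\label{grscalar}
\bigoplus_jF_j/F_{j-1}=\R[\xi]/(\sigma),\qquad \operatorname{rank}F_j\sim\frac{k\,j^{n-1}}{(n-1)!}.
\end{equation}
Here $\R[\xi]$ is the symmetric algebra of the Cartan plane, so it does not depend on the choice of independent variables.

\begin{theorem}\label{smooth}
Let $k\geq2$, and let $\sigma$ be irreducible in $\R[\xi]$ at a dense set of points of $\E$. Every smooth absolute equivalence from $\E$ to a scalar equation with nowhere vanishing symbol is locally a prolonged contact transformation.
\end{theorem}

\begin{proof}
Identify the two infinite prolongations by the equivalence, and put bars on the objects belonging to the second equation. The fields $D_i$ and $\bar D_i$ span the same distribution. On a dense open set, the order $a$ of $\bar\theta$ with respect to $F$ and the order $b$ of $\theta$ with respect to $\bar F$ are locally constant. There we can write
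\[
\bar\theta=P\theta,\qquad\theta=Q\bar\theta,
\]
with total differential operators of orders $a$ and $b$, whose symbols $p$ and $q$ satisfy $\sigma\nmid p$ and $\bar\sigma\nmid q$ at every point. We get $\bar F_j\subset F_{j+a}$ and $F_j\subset\bar F_{j+b}$, so $\bar k=k$ by (\ref{grscalar}).

Take a point at which $\sigma$ is irreducible. From $\bar\Lambda P\theta=0$ we get $\sigma\mid\bar\sigma p$, so $\bar\sigma$ is proportional to $\sigma$. If $a+b>0$, then $QP\theta=\theta$ gives $\sigma\mid qp$, which is impossible. Hence $a=b=0$, and by continuity $\bar\theta$ is everywhere a multiple of $\theta$.

Since $k\geq2$, the forms $dx^i,du,du_i$ are independent. They annihilate exactly the vectors $v$ with $\theta(v)=0$ and $v\hook d\theta\equiv0\bmod\theta$. They therefore have the same span as $d\bar x^i,d\bar u,d\bar u_i$, and the equivalence covers a local contact transformation of $J^1$. It is the prolongation of this transformation because $\bar u_{J,i}=\bar D_i\bar u_J$.
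\end{proof}

\begin{Ex}\label{laplace}
Let $\sigma=p(x,\xi)q(x,\xi)$, with both factors of positive degree, and choose linear operators $P$ and $Q$ with these symbols. The equations
\[
PQu=u\qquad\text{and}\qquad QP\bar u=\bar u
\]
both have symbol $\sigma$, and $\bar u=Qu$, $u=P\bar u$ are mutually inverse substitutions between them. They are not contact transformations, since $\bar\theta=Q\theta$ has order $\deg q$. These are Darboux transformations of type I in the terminology of \cite{HS}. For $u_{xy}=u$ we obtain Laplace's transformation $u\mapsto u_y$, a symmetry whose powers have unbounded order.
\end{Ex}

The proof of Theorem \ref{smooth} rests on the fact that $\R[\xi]/(\sigma)$ has no zero divisors. For multiple characteristics the leading terms of a transformation and its inverse can cancel, and a different argument is required.

\section{Contact modules}\label{modules}

From now on all systems and maps are real-analytic.

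\subsection{Basic objects}

A \emph{system} is a connected submanifold $\E=\E^k\subset J^k(\R^n,\R^m)$ that is formally integrable, in the sense that its prolongations form a tower of affine bundles $\E^{j+1}\to\E^j$. Functions on the inverse limit $\E^\infty$ depend locally on finitely many coordinates. Let $K$ be the union of the fields of meromorphic functions on the $\E^j$. It is a differential field with commuting derivations $D_1,\ldots,D_n$. The ring $\D=K[D_1,\ldots,D_n]$ of total differential operators is filtered by order, and its graded ring is $S=K[\xi_1,\ldots,\xi_n]$.

The \emph{contact module} $M$ is the span over $K$ of the forms $\theta^\alpha_J=du^\alpha_J-u^\alpha_{J,i}dx^i$ on $\E^\infty$. For $X=a^iD_i$ and $\eta\in M$, the Lie derivative $X\eta=X\hook d\eta$ is $K$-linear in $X$, so $M$ is a left $\D$-module. It is generated by the $\theta^\alpha$, subject to the linearized equations. The \emph{jet filtration} is
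\[
F_j=\operatorname{span}\{\theta^\alpha_J:|J|\leq j\}.
\]

We can also work over the field $K_z\supset K$ of meromorphic germs at $z\in\E^\infty$, with the module $M_z=K_z\otimes M$. The germ of an absolute equivalence identifies these fields and modules for the two systems. Under this identification
\begin{equation}\label{Dbar}
\bar D_i=A_i^jD_j
\end{equation}
for an invertible matrix $(A^j_i)$, so the filtered rings of operators are identified as well. The two jet filtrations may differ.

\subsection{Pure filtrations}

In the rest of this section $K$ may be any field of characteristic zero with $n$ commuting derivations, and $M$ any finitely generated $\D$-module. A filtration $A=(A_j)_{j\in\Z}$ of $M$ by $K$-subspaces is \emph{good} if it is increasing and exhaustive, $A_j=0$ for $j\ll0$, $D_iA_j\subset A_{j+1}$, and $\gr A=\bigoplus A_j/A_{j-1}$ is finitely generated over $S$. Put $A(c)_j=A_{j+c}$.

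We use the following standard facts, \cite{Bjo}. Any two good filtrations satisfy $A(-c)\subset B\subset A(c)$ for some $c$. A filtration compatible with the $D_i$ that lies between two good ones is good. The minimal primes $\p$ of $\gr A$, and the lengths of the modules $(\gr A)_\p$, do not depend on $A$. We call them the \emph{characteristic primes} and their \emph{multiplicities}. The \emph{dimension} $d$ of $M$ is the Krull dimension of $\gr A$, so that $\dim_KA_j$ grows like $j^d$. We assume $d\geq1$, which for a system means that it is of infinite type.

\begin{definition}
The module $M$ is \emph{pure} if all its nonzero submodules have dimension $d$. A good filtration $A$ is \emph{pure} if all associated primes of $\gr A$ have dimension $d$.
\end{definition}

A module with a pure filtration is pure. For the converse, given a good filtration $A$, let $T$ be the largest submodule of $\gr A$ of dimension less than $d$, and set
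\begin{equation}\label{plus}
A^+_j=\{\eta\in A_{j+1}:\ \eta\bmod A_j\ \text{lies in}\ T\}.
\end{equation}
This is a good filtration between $A$ and $A(1)$, and it equals $A$ exactly when $A$ is pure.

\begin{lemma}\label{purify}
If $M$ is pure, iteration of $A\mapsto A^+$ reaches a pure filtration in finitely many steps.
\end{lemma}

\begin{proof}
After a generic linear change of the $D_i$ with rational coefficients, $\gr A$ is finite over $S'=K[\xi_1,\ldots,\xi_d]$. Every good filtration is then good over $\D'=K[D_1,\ldots,D_d]$.

We claim that $M$ is torsion-free over $\D'$. If $\eta$ is killed by a nonzero element of $\D'$, then $\dim\D'_j\eta=O(j^{d-1})$, where the subscript bounds the order. Since $M$ is Noetherian over $\D'$, we have $\D\eta=\D'\D_s\eta$ for some $s$. Now $\D'_j\D_s\subset\D_s\D'_j$, so $\dim\D'_j\D_s\eta=O(j^{d-1})$. Thus $\D\eta$ has dimension less than $d$, and $\eta=0$.

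As $\D'$ is a left and right Noetherian domain, $M$ embeds in a free $\D'$-module of finite rank. Let $B$ be the induced order filtration, shifted so that $A\subset B$. For $\eta\in A^+_j$, the class of $\eta$ in $T$ is killed by a nonzero homogeneous element of $S'$. Hence $P\eta\in A_{j+s}\subset B_{j+s}$ for some $P\in\D'$ of exact order $s$. Orders add in a free module, so $\eta\in B_j$. All the iterates are therefore contained in $B$. They give an ascending chain of submodules of $\bigoplus B_j$, which is finitely generated over the Noetherian ring $\bigoplus\D'_j$. The chain stops.
\end{proof}

\subsection{Microlocalization}

Fix a characteristic prime $\p$ of dimension $d$ and multiplicity $r$. Let $\Rr$ be the ring of formal sums $\sum_{j\leq j_0}a_j(\xi)$, where $a_j$ is a homogeneous rational function of degree $j$ with denominator outside $\p$, with the product
\[
a\circ b=\sum_J\frac1{J!}\,\partial_\xi^Ja\cdot D^Jb.
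\]
It is filtered by order and complete. It is the algebraic microlocalization of $\D$ at the homogeneous elements outside $\p$, so it depends only on $\p$ and on the filtered ring $\D$. Put $\Oo=\Rr_0$ and $t=D_i^{-1}$, for some $i$ with $\xi_i\notin\p$. Then $\Rr_j=t^{-j}\Oo=\Oo t^{-j}$.

Let $\Mh=\Rr\otimes_\D M$. For an $\Oo$-submodule $L\subset\Mh$ write $L(c)=t^{-c}L$. A good filtration $A$ defines the $\Oo$-submodule
\[
L_A=\sum_j\Rr_{-j}\otimes A_j .
\]
The basic theorem on microlocalization, \cite{vdE, AVV}, says that \emph{the filtration of $\Mh$ by the $L_A(j)$ is exhaustive, separated and complete, and its graded module is the localization of $\gr A$ at the homogeneous elements outside $\p$}. In particular $L_A/tL_A$ has length $r$ over $\Oo$.

A \emph{lattice} is an $\Oo$-submodule lying between $L_A(-c)$ and $L_A(c)$ for some $c$. This notion does not depend on $A$. Two lattices have a relative length
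\[
[L':L]=\len L'/(L\cap L')-\len L/(L\cap L'),
\]
which is additive in chains. Multiplication by $t$ is semilinear with respect to an automorphism of $\Oo$, so it preserves lengths. It follows that $[L(1):L]=r$ for every lattice.

\begin{lemma}\label{lattices}
\begin{enumerate}
\item[(a)] If $A$ is pure, then $\eta\in A_j$ if and only if $1\otimes\eta\in L_A(j)$ at every characteristic prime.
\item[(b)] If $r=1$, any two lattices differ by a shift.
\item[(c)] If $\p$ is the only characteristic prime, there is an $e>0$ such that, for all good filtrations $A$ and $B$,
\[
\dim B_j-\dim A_j=e\,[L_B:L_A]\,j^{d-1}+o(j^{d-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\gr A$ embeds in the sum of its localizations at its associated primes.

For (b), shift $L'$ so that $L'\subset L$ and $L'\not\subset tL$. Since $L/tL$ is simple, $L=L'+tL$. Iterating, $L=L'+t^cL=L'$ for large $c$.

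In (c) both sides are additive in chains. The filtrations $A+B(c)$ connect $A$ with a shift of $B$, and the $B(c)$ connect that shift with $B$. We may therefore assume $A\subset B\subset A(1)$. Then $T=\bigoplus B_j/A_j$ is a submodule of $\gr A$, and $L_B/L_A$ is the part of degree one of its homogeneous localization. So $[L_B:L_A]$ is the length of $T_\p$. The formula now gives the leading term of the Hilbert polynomial of $T$, where $ej^{d-1}$ is that of $S/\p$.
\end{proof}

\begin{definition}\label{irred}
A system of infinite type has \emph{irreducible linearization} if, over every differential field extension of $K$, its contact module is pure, has exactly one characteristic prime, and has a simple $\Rr$-module as its microlocalization there.
\end{definition}

This holds whenever $M$ is pure and its characteristic variety is absolutely irreducible of multiplicity one. Indeed, a pure filtration stays pure under field extension. Moreover, a nonzero submodule of $\Mh$ contains an element of $L\setminus tL$, and when $r=1$ such an element generates $L$, by completeness. Examples with $r>1$ are given in Section \ref{examples}.

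\section{Invariant filtrations}\label{core}

We first prove the fixed point theorem, then apply it to absolute symmetries, and finally specialize to determined systems.

\subsection{Invariant lattices}

\begin{theorem}\label{fixed}
Suppose that $\Mh$ is simple. Let a group $G$ act on $\Rr$ by filtered automorphisms and on $\Mh$ semilinearly, taking lattices to lattices. If $[gL:L]=0$ for some lattice $L$ and all $g\in G$, then $\sum_{g\in G}gL$ is a $G$-invariant lattice.
\end{theorem}

Note that $G$ preserves lengths, and commutes with shifts because $L(c)=\Rr_cL$. We need two lemmas, in both of which $\Mh$ is simple.

\begin{lemma}\label{alternative}
An $\Oo$-submodule $X\subset\Mh$ that contains a lattice $L$ is either a lattice or all of $\Mh$.
\end{lemma}

\begin{proof}
Suppose that $X$ is contained in no $L(c)$. For fixed $N\geq1$ the modules $(t^cX\cap L)+t^NL$ decrease with $c$. Since $L/t^NL$ has finite length, they stabilize to a module $Y_N$. We have
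\[
Y_N=Y_{N+1}+t^NL,\qquad Y_N\subset t^NX+t^NL=t^NX .
\]
Also $Y_1\neq tL$, because $X$ meets $L(c)\setminus L(c-1)$ for arbitrarily large $c$. Choose $y_1\in Y_1\setminus tL$, and then $y_{N+1}\in Y_{N+1}$ with $y_{N+1}-y_N\in t^NL$. By completeness these converge to an element $y\neq0$ that lies in every $Y_N$. Thus $t^{-N}y\in X$ for all $N$, and $X\supset\Rr y=\Mh$.
\end{proof}

Next we attach elementary divisors to a pair of lattices $L,L'$. Put
\[
\rho(c)=\len\frac{L'\cap L(c)}{L'\cap L(c-1)} .
\]
Multiplication by $t$ shows that $\rho(c+1)\leq\rho(c)$. Moreover $\rho(c)=r$ for $c\ll0$ and $\rho(c)=0$ for $c\gg0$. So there are unique integers $a_1\geq\dots\geq a_r$, written $a_i(L,L')$, such that $\rho(c)=\#\{i:a_i\geq c\}$. They do not decrease when $L'$ is enlarged, and replacing $L'$ by $L'(b)$ adds $b$ to each. Summation gives
\[
\psi(L,L';c):=\len\frac{L'+L(c)}{L(c)}=\sum_{i}\max(a_i-c,0).
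\]
Taking $c\ll0$, we see that $a_1+\dots+a_r=[L':L]$. We also get
\[
\phi_i(L,L'):=a_1+\dots+a_i=\min_c\bigl(ic+\psi(L,L';c)\bigr).
\]
Comparison of $L''+L(c+c')$ with $L'(c')+L(c+c')$ shows that
\[
\psi(L,L'';c+c')\leq\psi(L,L';c)+\psi(L',L'';c'),
\]
and therefore
\begin{equation}\label{subadd}
\phi_i(L,L'')\leq\phi_i(L,L')+\phi_i(L',L'').
\end{equation}

\begin{lemma}\label{nogap}
Let $L_N$ be lattices with $L_N(-b)\subset L_{N+1}\subset L_N(b)$ for a fixed $b$, and let $1\leq i<r$. Then $a_i(L,L_N)-a_{i+1}(L,L_N)$ does not tend to infinity.
\end{lemma}

\begin{proof}
Suppose that it does. For $h\geq1$, call $c$ \emph{admissible} for $(N,h)$ if
\[
a_{i+1}(L,L_N)\leq c\leq a_i(L,L_N)-h .
\]
For such $c$ the module
\[
W_N^h=L+\bigl(L_N(-c)\cap L(h)\bigr)
\]
has length $\rho(c+1)+\dots+\rho(c+h)=ih$ over $L$, where $\rho$ is that of the pair $L,L_N$. These modules are nested as $c$ varies, so $W^h_N$ does not depend on the admissible $c$.

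Once the gap is at least $h+2b$, take $c=a_{i+1}(L,L_N)+b$. Then $c\pm b$ are admissible for $(N,h)$. Since the elementary divisors change by at most $b$ in one step, $c$ is admissible for $(N+1,h)$. The inclusions
\[
L_N(-c-b)\subset L_{N+1}(-c)\subset L_N(-c+b)
\]
give $W^h_{N+1}=W^h_N$. Let $W^h$ be this eventual value. By the modular law, $W^h\cap L(h')=W^{h'}$ for $1\leq h'\leq h$.

The union $X=\bigcup_hW^h$ has infinite length over $L$, so it is not a lattice. But $X\cap L(1)=W^1$ has length $i<r$ over $L$, so $X\neq\Mh$. This contradicts Lemma \ref{alternative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
If $\sum gL$ is not a lattice, it equals $\Mh$ by Lemma \ref{alternative}. Since $L(1)/L$ has finite length, there is then a finite set $\Sigma\subset G$ with $L(1)\subset\sum_{g\in\Sigma}gL$. By induction, $L(N)\subset\sum wL$, where $w$ runs over the words of length $N$ in $\Sigma$. Some such word satisfies $wL\not\subset L(N-1)$, that is, $a_1(L,wL)\geq N$.

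Write $\phi_j(w)=\phi_j(L,wL)$. By (\ref{subadd}), $\phi_j(ww')\leq\phi_j(w)+\phi_j(w')$. By hypothesis $\phi_r=0$, and hence $\phi_j\geq0$. The limits
\[
\lambda_j=\lim_{N\to\infty}\frac1N\max_{|w|=N}\phi_j(w)
\]
exist and satisfy $\lambda_1\geq1$, $\lambda_j\leq j\lambda_1$ and $\lambda_r=0$. Let $i$ be the largest index with $\lambda_i=i\lambda_1$. Then $i<r$, and
\[
\delta=(i+1)\lambda_1-\lambda_{i+1}>0 .
\]

We claim that there is an infinite word $g_1g_2\cdots$ with $\phi_i(g_1\cdots g_N)\geq N\lambda_i$ for all $N$. If not, K\"onig's lemma gives an $N_0$ such that every word of length $N_0$ has a nonempty prefix $w$ with $\phi_i(w)<|w|\lambda_i$. There are finitely many such prefixes, so they all satisfy $\phi_i(w)\leq|w|(\lambda_i-\varepsilon)$ for one $\varepsilon>0$. Any word can be cut into pieces of this kind and a remainder shorter than $N_0$. Subadditivity then gives $\lambda_i\leq\lambda_i-\varepsilon$, and this contradiction proves the claim.

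Put $L_N=g_1\cdots g_NL$. For the pair $L,L_N$ we have
\begin{align*}
a_i&\geq\phi_i-(i-1)\phi_1\geq N\lambda_1-o(N),\\
a_{i+1}&=\phi_{i+1}-\phi_i\leq N(\lambda_1-\delta)+o(N),
\end{align*}
so $a_i-a_{i+1}\to\infty$. Choose $b$ with $L(-b)\subset gL\subset L(b)$ for all $g\in\Sigma$. Then $L_N(-b)\subset L_{N+1}\subset L_N(b)$, contrary to Lemma \ref{nogap}.
\end{proof}

\subsection{Absolute symmetries}

Absolute symmetries are only locally defined, so they do not form a group. We get around this by extending all their germs to one large field.

\begin{theorem}\label{main}
Let $\E$ have irreducible linearization. There is a pure filtration $C$ of $M$ such that $\Phi^*C_j=C_j$ for all $j$ and every germ $\Phi$ of an absolute symmetry. In particular the orders of the forms $\Phi^*\theta^\alpha$ are bounded independently of $\Phi$. If the multiplicity is one, then $C$ is the only pure filtration up to shift.
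\end{theorem}

\begin{proof}
The theory of differentially closed fields of characteristic zero with $n$ commuting derivations is complete and $\omega$-stable, and it has quantifier elimination, \cite{McG}. Let $\U\supset K$ be a saturated model of cardinality greater than the continuum, and embed each $K_z$ in $\U$ over $K$. Differential subfields are definably closed, so the fixed field of the differential automorphisms of $\U$ over $K$ is $K$.

Let $M_\U=\U\otimes M$. A field automorphism of $\U$ that normalizes the $\U$-span of the $D_i$ induces a filtered automorphism of $\U[D_1,\ldots,D_n]$. Let $G$ be the group of all such automorphisms, each taken together with a compatible semilinear bijection of $M_\U$. It contains the differential automorphisms over $K$.

We show that every germ $\Phi$, say with $\Phi(z)=z'$, extends to an element of $G$. The isomorphism $\Phi^*:K_{z'}\to K_z$ takes the $D_i$ to commuting derivations $\bar D_i$ of the form (\ref{Dbar}), and that formula extends them to commuting derivations of $\U$. The differential fields $(\U,D)$ and $(\U,\bar D)$ have the same differential field extensions, and each is definable in the other with finitely many parameters. Hence $(\U,\bar D)$ is also differentially closed and saturated. It follows that $\Phi^*$ extends to an isomorphism $g:(\U,D)\to(\U,\bar D)$. The required element of $G$ is
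\[
g\otimes\Phi^*:\ M_\U=\U\otimes_{K_{z'}}M_{z'}\longrightarrow\U\otimes_{K_z}M_z=M_\U .
\]

Elements of $G$ take good filtrations of $M_\U$ to good filtrations. So they fix the unique characteristic prime $\p$ and act on $\Rr$ and $\Mh_\U$, with $gL_F=L_{gF}$. As $\dim_\U gF_j=\dim_\U F_j$, Lemma \ref{lattices}(c) gives $[gL_F:L_F]=0$. Theorem \ref{fixed} now provides an invariant lattice $L$. Define
\[
C_j=\{\eta\in M_\U:\ 1\otimes\eta\in L(j)\}.
\]
By Lemmas \ref{purify} and \ref{lattices}(a), $C$ lies between two shifts of a pure filtration, so it is good. Homogeneous elements outside $\p$ act injectively on $\gr C\subset\bigoplus L(j)/L(j-1)$, so $C$ is pure. It is $G$-invariant by construction.

The reduced echelon basis of $C_j$ with respect to a $K$-basis of $M$ is fixed by all differential automorphisms over $K$. Hence $C$ is defined over $K$. Its invariance under $g\otimes\Phi^*$ says that $\Phi^*(K_{z'}\otimes C_j)=K_z\otimes C_j$. If $F(-c)\subset C\subset F(c)$, then $\Phi^*\theta^\alpha$ has order at most $2c$. The last assertion follows from Lemma \ref{lattices}(a) and (b).
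\end{proof}

A \emph{Cauchy characteristic} of $\E$ is a nonzero field $X=a^iD_i$, with $a^i\in K$, such that every element of $M$ lies in a finite dimensional $X$-stable subspace. In the situation of Theorem \ref{main} there is none if the characteristic variety lies in no hyperplane, since $X$ then raises the $C$-order of every nonzero form.

\begin{theorem}\label{model}
Let $\E$ have irreducible linearization and no Cauchy characteristics. Each point of a dense open subset of $\E^\infty$ has a neighborhood $V$, and an absolute equivalence of $V$ with a finite system of equations $\widehat\E$, under which the absolute symmetries between open subsets of $V$ correspond exactly to the prolonged point symmetries of $\widehat\E$.

For systems of multiplicity one the models can be chosen canonically. The absolute equivalences between such neighborhoods in two systems are then exactly the prolonged point equivalences of their models.
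\end{theorem}

\begin{proof}
Take $C$ from Theorem \ref{main}. Let $j$ be the least integer such that $\gr C$ is generated in degrees at most $j$, and put $I=C_j$. This is a Pfaffian system on some finite prolongation, and it generates $M$. Let $\A$ be its Cartan system, the annihilator of the vectors $v$ with $v\hook I=0$ and $v\hook dI\subset I$. By Cartan's theorem on Cauchy characteristics, $\A$ is completely integrable. On a dense open set we thus have, locally,
\[
\A=\operatorname{span}\{dy^1,\ldots,dy^N\}
\]
with independent functions $y^a$.

Suppose that $X=a^iD_i$ annihilates $\A$. Then $XI\subset I$, so the symbol of $X$ kills $\gr C$ in degree $j$, and hence in all degrees $\geq j$. Since $\gr C$ has no nonzero finite dimensional submodule, the symbol kills all of $\gr C$. So $X$ preserves every $C_i$, and $X=0$ by hypothesis. After shrinking the dense open set and renumbering, $dy^1,\ldots,dy^n$ are therefore independent on the Cartan planes. Differentiating the other $y^a$ with respect to these, we obtain a map that preserves the Cartan distributions,
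\[
\iota:\E^\infty\supset V\longrightarrow J^\infty(\R^n,\R^{N-n}).
\]

The pulled-back contact forms of order zero span $\A\cap M\supset I$, so they generate $M$. Hence, for some $l$, the forms $dx^i$ and $du^\alpha$ are meromorphic combinations of the differentials of the components of $\iota_l:V\to J^l$. Restrict further to the dense open set where $\iota_l$ has maximal rank. There $x$ and $u$ are locally analytic functions of those components. Extend these functions to $J^l$ and prolong. This gives a map $\kappa$ into $J^\infty(\R^n,\R^m)$ with $\kappa\circ\iota=\mathrm{id}$. Extend the $y^a$ off the equation, let $\Delta=0$ be local equations of $\E$, and define $\widehat\E$ by
\[
\Delta\circ\kappa=0,\qquad y^a\circ\kappa=y^a .
\]
The total derivatives of these equations say that $\kappa(w)\in\E^\infty$ and $\iota(\kappa(w))=w$. Thus $\iota$ and $\kappa$ are mutually inverse absolute equivalences.

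An absolute symmetry $\Phi$ preserves $I$, and hence $\A$. So $y\circ\Phi=\varphi\circ y$ for a local diffeomorphism $\varphi$ of $\R^N$, and differentiation shows that $\iota\circ\Phi\circ\kappa$ is the prolongation of $\varphi$. Conversely, a prolonged point symmetry of $\widehat\E$ is an absolute symmetry.

If the multiplicity is one, $C$ is unique up to shift over every field $K_z$, and $I$ is not affected by a shift. So an absolute equivalence between two such systems takes $I$ to $\bar I$, and the same argument applies.
\end{proof}

\subsection{Determined systems}

Let $\E$ be determined, and work over $K_z$. After a linear change of $x$ the system can be solved for the $\partial_n^ku^\alpha$. Then $\gr F$ is the quotient of $S^m$ by the rows of $\sigma$, and
\begin{equation}\label{free}
\gr F\ \text{is free of rank}\ km\ \text{over}\ K_z[\xi_1,\ldots,\xi_{n-1}].
\end{equation}
In particular $F$ is pure, of dimension $n-1$. The characteristic primes are generated by the irreducible factors of $\det\sigma$, and the multiplicities are their exponents. If $\E$ has irreducible symbol, then $\det\sigma$ is irreducible in $K_z[\xi]$ for every $z$, because a factorization would specialize at all points of some open set.

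\begin{lemma}\label{descent}
Let the germ $\Phi$ of an absolute equivalence between determined systems preserve the jet filtrations. Suppose that $k\geq2$, or that $\E$ has irreducible symbol. Then $\bar m=m$, $\bar k=k$, and $\Phi$ is a prolonged point transformation if $m\geq2$ and a prolonged contact transformation if $m=1$.
\end{lemma}

\begin{proof}
We have $m=\dim F_0$, and $km$ is determined by (\ref{free}). With the notation of (\ref{Dbar}), write
\[
A^j_i\,d\bar x^i=dx^j+\pi^j,\qquad\pi^j\in M .
\]
For $\eta\in F_0=\bar F_0$ we have $d\eta\equiv dx^j\wedge D_j\eta$ and $d\eta\equiv d\bar x^i\wedge\bar D_i\eta$ modulo $F_0$. Subtracting,
\begin{equation}\label{pi}
\pi^j\wedge D_j\eta=0\quad\text{in}\quad\textstyle\bigwedge^2(M/F_0).
\end{equation}
If $k\geq2$, then $\gr_1F=S_1\otimes F_0$. If $k=1$, then $\gr F$ is torsion-free over $S/(p)$, where $p=\det\sigma$ has degree at least two. In both cases $D_1\eta,\ldots,D_n\eta$ are independent modulo $F_0$ when $\eta\neq0$. By (\ref{pi}), the class of each $\pi^j$ therefore lies in $S_1\eta\subset\gr_1F$, for every nonzero $\eta\in F_0$.

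Let $m=1$, so that $k\geq2$. Then $d\bar x^i$ lies in the span of $dx$ and $F_1$. So do $d\bar u$ and $d\bar u_i$, since $\bar F_1=F_1$. Hence $\bar x,\bar u,\bar u_i$ are functions on $J^1$. The same holds for the inverse, and $\Phi$ is a prolonged contact transformation.

Let $m\geq2$. It suffices in the same way to show that $\pi^j\in F_0$, for then $\bar x$ and $\bar u$ are functions of $x$ and $u$. Suppose that the class $\pi$ of some $\pi^j$ is nonzero. For independent $\eta_1,\eta_2\in F_0$ and real $c\neq0$ there are linear forms with
\[
\pi=\ell_1\eta_1=\ell_2\eta_2=\ell\,(\eta_1+c\eta_2).
\]
For $k\geq2$ this is already impossible. For $k=1$, the forms $\ell_1,\ell_2$ are independent by torsion-freeness, and multiplication by $\ell_1\ell_2$ shows that $p$ divides
\[
\ell\,(\ell_2+c\ell_1)-\ell_1\ell_2 .
\]
This quadric restricts to $c\ell_1^2\neq0$ on the hyperplane $\ell_2=-c\ell_1$. So $p$ is proportional to it, and $p=\alpha\ell_1+\beta\ell_2$ for some linear forms $\alpha,\beta$, which we fix. Restriction to the hyperplane gives $\alpha-c\beta\in\operatorname{span}(\ell_1,\ell_2)$. Using two values of $c$, we find that $p$ is a quadric in $\ell_1$ and $\ell_2$. This case was excluded.
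\end{proof}

\begin{theorem}\label{det}
Let $\E$ and $\Eb$ be determined systems, and let $\E$ have irreducible symbol. Every absolute equivalence between them is locally a prolonged point transformation if $m\geq2$, and a prolonged contact transformation if $m=1$.
\end{theorem}

\begin{proof}
The two jet filtrations are pure filtrations of one module, which has a single characteristic prime, of multiplicity one. By Lemma \ref{lattices}(a) and (b), $\bar F=F(a)$ for some $a$. Both filtrations have their first nonzero term in degree zero, so $a=0$. Now apply Lemma \ref{descent}.
\end{proof}

Suppose more generally that $\det\sigma$ is a product of $s$ distinct irreducible factors in $K_z[\xi]$, and let $\Phi$ be the germ at $z$ of an absolute equivalence. At the $i$th characteristic prime we have $L_{\Phi^*\bar F}=L_F(a_i)$ for a unique integer $a_i$. We call $(a_1,\ldots,a_s)\in\Z^s$ the \emph{index} of $\Phi$.

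\begin{theorem}\label{index}
Let $\E$ and $\Eb$ be determined systems of order at least two, with $\det\sigma$ square-free in $K_z[\xi]$. A germ at $z$ of an absolute equivalence has index zero if and only if it is a prolonged point or contact transformation. Two germs $\Phi,\Psi$ have the same index if and only if $\Psi\circ\Phi^{-1}$ is a prolonged point or contact symmetry of $\Eb$.
\end{theorem}

\begin{proof}
By Lemma \ref{lattices}(a), the index determines the pure filtration $\Phi^*\bar F$. Point and contact transformations preserve jet filtrations, and Lemma \ref{descent} gives the converse.
\end{proof}

\subsection{B\"acklund transformations}

A \emph{covering of rank $s$} of $\E$ is, locally, a product $\E^\infty\times\R^s$ with the distribution spanned by commuting vector fields $D_i+f^a_i\,\partial/\partial w^a$. A \emph{B\"acklund transformation of finite rank} is a space with a distribution that is a covering of both $\E$ and $\Eb$. The functions involved may have any order.

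\begin{theorem}\label{back}
Let $n\geq3$. A B\"acklund transformation of finite rank between determined systems is, on a dense open set, foliated by graphs of absolute equivalences. If one of the systems has irreducible symbol, these are prolonged point or contact transformations.
\end{theorem}

\begin{proof}
Work over the field of meromorphic germs at a point of the covering, and write $D_i$ for the extended fields. The contact module $\widetilde M$ of the covering contains the submodule $M$ spanned by the $\theta^\alpha_J$, for which (\ref{free}) holds. Let $\omega$ be a column of $s$ forms spanning a complement, and write
\[
D_i\omega=\Gamma_i\omega+\alpha_i,\qquad\alpha_i\in M^s .
\]
Since the $D_i$ commute, $D_j\alpha_i+\Gamma_i\alpha_j$ is symmetric in $i$ and $j$. If all $\alpha_i$ have order at most $l$, their classes $a_i$ in $(\gr_lF)^s$ therefore satisfy $\xi_ja_i=\xi_ia_j$. By (\ref{free}) and $n-1\geq2$, we get first $a_1=\xi_1b$ for some $b$, and then $a_i=\xi_ib$ for all $i$. Subtracting a lift of $b$ from $\omega$ lowers $l$. After finitely many steps all $\alpha_i$ vanish, and
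\[
\widetilde M=M\oplus N,
\]
where $N=\operatorname{span}\omega$ is a submodule. Since $M$ has no nonzero finite dimensional submodule, $N$ is the largest finite dimensional submodule of $\widetilde M$. The same $N$ is therefore complementary to $\bar M$.

For $\eta\in N$ we have $D_i\hook d\eta\in N$, so $d\eta$ modulo $N$ is an element of $\bigwedge^2M\subset M\otimes M$. The resulting map $N\to M\otimes M$ is linear and commutes with the $D_i$. On the graded space $\gr F\otimes\gr F$, the derivation $D_1$ acts as $\xi_1\otimes1+1\otimes\xi_1$, which is injective by (\ref{free}). So $M\otimes M$ has no nonzero finite dimensional submodule, and the map vanishes.

Thus $N$ is completely integrable. On a dense open set it is locally spanned by the differentials of $s$ functions that are constant along the distribution. As $N$ is complementary to both $M$ and $\bar M$, these functions serve as fiber coordinates for both coverings. Each of their level sets is the graph of an absolute equivalence. The last assertion follows from Theorem \ref{det}.
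\end{proof}

\section{Examples}\label{examples}

Theorem \ref{det} applies as it stands to the minimal hypersurface equation, to reaction-diffusion equations in two or more space dimensions, and to nonlinear wave equations with $n\geq3$. It also covers the dispersionless KP equation and Pleba\'nski's heavenly equations. The examples below have multiple characteristics or are not determined. We first explain how the results connect with moving frames.

\begin{Rem}
In Theorems \ref{model} and \ref{det} the absolute symmetries are the symmetries of a submanifold of a finite jet space under the pseudo-group of point or contact transformations. This is a congruence problem of the kind treated in \cite{OP, Arn2}. It can also be put in the horizontal form of \cite{Arn}. For $l$ at least the order of $\widehat\E$, and where the image of $\iota_l$ is a manifold, the point symmetries are the diffeomorphisms of that manifold which preserve the Cartan distribution and the fibers of $y$. These two distributions form a section of a product of Grassmann bundles, on which diffeomorphisms act through their $1$-jets.

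For multiplicity one, the model is found by iterating (\ref{plus}) and integrating the Frobenius system $\A$. For higher multiplicity Theorem \ref{main} is an existence statement, and we have no general algorithm for $C$.
\end{Rem}

\subsection{A system that is not its own model}

\begin{Ex}
For $n\geq3$ consider the system
\[
\Box u=0,\qquad u_{tt}=v,\qquad\Box v=0,
\]
where $t$ now denotes time. If $q$ is the symbol of $\Box$ and $\tau$ that of $D_t$, then $\gr F=S/(q,\tau^2)\oplus S/(q)$, which is not pure. Lorentz boosts of $u$ are absolute symmetries, but they preserve no $F_j$. Cartan's method would miss them on every finite prolongation. By uniqueness, iteration of (\ref{plus}) leads to the jet filtration of the wave equation, up to shift. The coordinates of the model are $y=(x,u,u_i)$, and the boosts act on these by point transformations.
\end{Ex}

\subsection{Scalar equations with multiple characteristics}

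\begin{Ex}
Let the symbol $\sigma$ of a scalar equation be a multiple of $p^r$ by an element of $K$, where $p$ is absolutely irreducible and $r\geq2$. Then $\Mh=\Rr/\Rr\Lambda$. Every left ideal of $\Rr$ is principal: by completeness, it is generated by any of its elements whose symbol contains the lowest power of $p$. So $\Mh$ fails to be simple exactly when $\Lambda=PQ$, with operators whose symbols $a$ and $b$ are both divisible by $p$.

Let $\sigma_{k-1}$ be the part of order $k-1$ of $\Lambda$. The subprincipal symbol $\operatorname{sub}\Lambda=\sigma_{k-1}-\frac12\sum D_i(\partial\sigma/\partial\xi_i)$ obeys the rule
\[
\operatorname{sub}(PQ)=b\operatorname{sub}P+a\operatorname{sub}Q+\tfrac12\{a,b\}.
\]
For a factorization as above, the right hand side is divisible by $p$. Hence the linearization is irreducible whenever $p\nmid\operatorname{sub}\Lambda$. For instance, Theorem \ref{model} applies to
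\[
\nabla^4u+\partial_1^3u=f(x,u,\partial u,\partial^2u),\qquad n\geq3,
\]
with an arbitrary analytic $f$.
\end{Ex}

\subsection{Harmonic maps}

\begin{Ex}
Consider harmonic maps from a pseudo-Riemannian manifold of dimension $n\geq3$ to a connected Riemannian manifold $Y$ of dimension $m\geq2$,
\[
\Box u^\alpha+g^{ij}(x)\,\Gamma^\alpha_{\beta\gamma}(u)\,u^\beta_iu^\gamma_j=0 .
\]
Assume that the restricted holonomy group of $Y$ acts irreducibly on the complexified tangent space. This holds for spheres of dimension at least three and for compact simple Lie groups. We claim that \emph{every absolute equivalence from this system to another harmonic map system is a prolonged point transformation}.

Here $\p=(q)$ with $q=g^{ij}\xi_i\xi_j$, and $\gr F=(S/\p)^m$. Let $\Jj$ be the set of operators in $\Rr_1$ whose symbol of degree one is divisible by $q$. It is invariant under conjugation by $t$. Since $q$ kills $\gr F$ and $\gr\bar F$, the lattices $L_F$, $L_{\bar F}$ and their shifts are $\Jj$-stable. It suffices to show that $L_F/tL_F$ has no proper nonzero $\Jj$-stable subspace. The argument of Lemma \ref{lattices}(b) then makes $L_{\bar F}$ a shift of $L_F$, and we conclude as in Theorem \ref{det}.

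Such a subspace would give a graded subspace of the localization of $\gr F$ that is stable under the operator induced by $\Box$. On an element $f_\alpha\theta^\alpha$ this operator acts by
\[
f_\gamma\longmapsto Hf_\gamma-\Gamma^\alpha_{\beta\gamma}v^\beta f_\alpha,
\]
where
\[
H=\{q,\cdot\}=2g^{ij}\xi_jD_i-\frac{\partial q}{\partial x^i}\frac{\partial}{\partial\xi_i},\qquad v^\beta=2g^{ij}\xi_ju^\beta_i .
\]
After reordering the coordinates, the subspace is the row space of a matrix $(\mathrm{Id},w)$ whose entries are rational functions on the null cone with coefficients in $K_z$. Stability is a Riccati equation
\begin{equation}\label{riccati}
Hw=v^\beta R_\beta(u,w),
\end{equation}
where $\partial w/\partial u^\beta=R_\beta(u,w)$ is the condition for a subbundle of $T^*Y\otimes\mathbb C$ to be parallel.

Suppose that $w$ depends on derivatives of $u$ of exact order $s\geq1$. The symbol of the vertical differential of $Hw$, as a function of a second covector $\zeta$, is that of $w$ multiplied by $2g^{ij}\xi_i\zeta_j$. It is nonzero modulo the irreducible quadric $q(\zeta)$. So $Hw$ has order $s+1$, while the right hand side of (\ref{riccati}) has order at most $s$. Hence $w=w(x,\xi,u)$. Comparing coefficients of $u^\beta_i$ in (\ref{riccati}) now gives $\partial w/\partial u^\beta=R_\beta(u,w)$. Fixing a generic $x$ and a generic complex null covector $\xi$, we obtain a proper nonzero parallel subbundle of $T^*Y\otimes\mathbb C$ over an open set. Since $Y$ is analytic, this contradicts the assumption on the holonomy.
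\end{Ex}

\begin{Rem}
None of the three conditions in Definition \ref{irred} can be dropped from Theorem \ref{main}. Example \ref{laplace} shows this for the uniqueness of the characteristic prime. For $n\geq3$, the system $\Box u=\Box v=0$ is pure with one characteristic prime, but its microlocalization is not simple, and it has the symmetries $(u,v)\mapsto(u+\partial_1^jv,\,v)$ for all $j$. If $v$ is instead required to be a function of a single null coordinate $x^0-x^1$, the same symmetries remain, and only purity fails. Beyond Theorem \ref{index}, we do not describe the absolute symmetries of systems with reducible linearization.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AKO} I.~M. Anderson, N.~Kamran and P.~J. Olver, Internal, external, and generalized symmetries, \emph{Adv. Math.} 100 (1993), 53--100.

\bibitem{AI} R.~L. Anderson and N.~H. Ibragimov, \emph{Lie--B\"acklund Transformations in Applications}, SIAM, Philadelphia, 1979.

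\bibitem{Arn} \"O.~Arnaldsson, Involutive moving frames, arXiv:1811.00346.

\bibitem{Arn2} \"O.~Arnaldsson, Involutive moving frames II; the Lie--Tresse theorem, arXiv:2011.05101.

\bibitem{AVV} M.~J. Asensio, M.~Van den Bergh and F.~Van Oystaeyen, A new algebraic approach to microlocalization of filtered rings, \emph{Trans. Amer. Math. Soc.} 316 (1989), 537--553.

\bibitem{Bac} A.~V. B\"acklund, Ueber Fl\"achentransformationen, \emph{Math. Ann.} 9 (1876), 297--320.

\bibitem{Bjo} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-Modules and Applications}, Kluwer, Dordrecht, 1993, Appendices III and IV.

\bibitem{CL} P.-E. Caprace and A.~Lytchak, At infinity of finite-dimensional CAT(0) spaces, \emph{Math. Ann.} 346 (2010), 1--21.

\bibitem{Car} \'E.~Cartan, Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes, \emph{Bull. Soc. Math. France} 42 (1914), 12--48.

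\bibitem{Chr} J.~Chrastina, From elementary algebra to B\"acklund transformations, \emph{Czechoslovak Math. J.} 40 (1990), 239--257.

\bibitem{CT} V.~Chrastinov\'a and V.~Tryhuk, Report on the absolute differential equations I, arXiv:1504.00342.

\bibitem{vdE} A.~van den Essen, Algebraic micro-localization, \emph{Comm. Algebra} 14 (1986), 971--1000.

\bibitem{GK} R.~B. Gardner and N.~Kamran, Characteristics and the geometry of hyperbolic equations in the plane, \emph{J. Differential Equations} 104 (1993), 60--116.

\bibitem{Hil} D.~Hilbert, \"Uber den Begriff der Klasse von Differentialgleichungen, \emph{Math. Ann.} 73 (1912), 95--108.

\bibitem{HS} D.~Hobby and E.~Shemyakova, Classification of multidimensional Darboux transformations: first order and continued type, arXiv:1605.04362.

\bibitem{KLV} I.~S. Krasil'shchik, V.~V. Lychagin and A.~M. Vinogradov, \emph{Geometry of Jet Spaces and Nonlinear Partial Differential Equations}, Gordon and Breach, New York, 1986.

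\bibitem{Kru} B.~Kruglikov, Generalized Lie--B\"acklund theorem for Lie class $\omega=1$ overdetermined systems, arXiv:1205.2914.

\bibitem{Lie} S.~Lie, Begr\"undung einer Invarianten-Theorie der Ber\"uhrungs-Transformationen, \emph{Math. Ann.} 8 (1874), 215--303.

\bibitem{Mar} M.~Marvan, On zero-curvature representations of partial differential equations, in \emph{Differential Geometry and Its Applications (Opava, 1992)}, Silesian Univ., Opava, 1993, 103--122.

\bibitem{McG} T.~McGrail, The model theory of differential fields with finitely many commuting derivations, \emph{J. Symbolic Logic} 65 (2000), 885--913.

\bibitem{OP} P.~J. Olver and J.~Pohjanpelto, Moving frames for Lie pseudo-groups, \emph{Canad. J. Math.} 60 (2008), 1336--1386.

\bibitem{Rag} M.~S. Raghunathan, A proof of Oseledec's multiplicative ergodic theorem, \emph{Israel J. Math.} 32 (1979), 356--362.

\bibitem{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, Microfunctions and pseudo-differential equations, in \emph{Lecture Notes in Math.} 287, Springer, Berlin, 1973, 265--529.

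\end{thebibliography}

\end{document}
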